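\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary to Theorem 1}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the coverage expansion for a second-order
efficient empirical Bayes confidence interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshimori and Lahiri expanded, with remainder $O(m^{-3/2})$, the coverage
probability of the Cox-type empirical Bayes confidence interval in the
Fay--Herriot model when the prior variance is estimated by adjusted residual
maximum likelihood (REML). We give a short, self-contained proof of their
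theorem. It allows unequal sampling variances, general area specific
adjustment factors, and generalized or ordinary least squares. The argument
writes the normalized REML score as a straight line plus a weighted average
of independent centered variables. One bound on this average locates the
variance estimates of all areas at once, and the bias is read off from the
fact that the weights sum to one. Two derivatives of the adjustment factor
are needed instead of five, and the estimators in the second-order efficient
interval need no truncation.
\end{abstract}

\section{Introduction}\label{sec1}

Fay and Herriot (1979) described the direct survey estimates $y_i$ of $m$
small area means $\theta_i$ in two stages.

\medskip
\noindent\emph{The Fay--Herriot model.} Independently for $i=1,\ldots,m$,
\begin{itemize}
\item[] Level 1: \ $y_i\mid\theta_i\sim N(\theta_i,D_i)$;
\item[] Level 2: \ $\theta_i\sim N(x_i'\beta,A)$.
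\end{itemize}
The variances $D_i$ and the covariates $x_i\in\mathbb R^p$ are known, while
$\beta$ and $A$ are not. The coverage of an interval for $\theta_i$ is
computed under the joint law of $(y,\theta)$, with $\beta$ and $A$ held fixed.

The direct interval $y_i\pm z_{\alpha/2}\sqrt{D_i}$ has coverage exactly
$1-\alpha$. So does the shorter posterior interval, which requires $\beta$
and $A$. Substituting estimates for them, as in Cox (1975), keeps the interval
shorter than the direct one but creates a coverage error of order $m^{-1}$.
Datta et al.\ (2002), Basu, Ghosh and Mukerjee (2003) and Diao et al.\ (2014)
removed such errors by analytic calibration, and Chatterjee, Lahiri and Li
(2008) did so by a parametric bootstrap. Yoshimori and Lahiri (2014a) kept the
form of Cox's interval and changed the estimator of $A$. Their main result,
Theorem~1 of that paper, gives the $m^{-1}$ term of the coverage when the
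estimator maximizes the residual likelihood multiplied by a general adjustment
factor. The factor can then be chosen to cancel this term.

The original proof has several substantial inputs. It takes a stochastic
expansion of the estimator from the general theory of Das, Jiang and Rao
(2004). The first two moments of the estimator are derived in a supplement,
and higher moments are bounded by reference to earlier work. The error in the
center of the interval is handled by differentiating the generalized least
squares estimator twice and evaluating products of up to three quadratic
forms. The later treatments known to us build on the same material. Hirose
(2016) obtains a related expansion briefly, but relies on the proof of Diao et
al.\ (2014) and on a theorem of Yoshimori and Lahiri (2014b). Sen, Hirose and
Lahiri (2025), who relate Bayes and empirical Bayes intervals, also quote
earlier results on the estimator.

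The proof given here needs none of these inputs. After a change of
coordinates, the adjusted likelihood equation for area $j$ reads
\begin{equation}\label{idea}
t-A=S(t)+c_j(t).
\end{equation}
Here $c_j$ is nonrandom and is of order $m^{-1}$ near $A$. The term $S(t)$ is
a weighted average of independent centered variables, and $t$ enters only
through the weights. Each weight has total variation $O(m^{-1})$ on
$[0,\infty)$, so $S$ is of order $m^{-1/2}$ uniformly on the half-line. This
gives consistency and all moment bounds in one step, for all areas together.
Substituting (\ref{idea}) into itself once gives the second-order expansion.
Its quadratic term has mean zero because the weights sum to one.

Several ingredients are borrowed. The coordinates are the error contrasts of
Patterson and Thompson (1971). The closest precedent for (\ref{idea}) is
Rukhin (2014, Section~2.1), who writes the unadjusted REML equation of the
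common mean model as such a weighted average in order to solve it by
iteration. Dicker and Erdogdu (2017) use uniform bounds on quadratic forms to
study variance component estimators; the standard bound of a supremum by the
integral of a derivative is enough for us. The second-order unbiasedness of
REML is well known; see Datta and Lahiri (2000) and, for general weighted
estimating equations, Kubokawa et al.\ (2021). Our first step, conditioning on
$y$ and expanding the normal distribution function, is that of Chatterjee,
Lahiri and Li (2008) and Yoshimori and Lahiri (2014a). Our contribution is to
extract from (\ref{idea}) everything that the coverage theorem requires.

Section~\ref{sec2} lists the notation and conditions, and Section~\ref{sec3}
states the results. All proofs are in the two appendices.

\section{Notation and regularity conditions}\label{sec2}

The letter $A$ is reserved for the true prior variance, and $t\ge0$ is the
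argument of the likelihood. A prime denotes a transpose, and a superscript
$(\nu)$ denotes the $\nu$th derivative in $t$. We write:
\begin{itemize}
\item[] $y=(y_1,\ldots,y_m)'$, \ $X=(x_1,\ldots,x_m)'$, \
$q_j=x_j'(X'X)^{-1}x_j$;
\item[] $V(t)=\diag(t+D_1,\ldots,t+D_m)$, \ $V=V(A)$, \ $v=2/\tr(V^{-2})$;
\item[] $P(t)=V(t)^{-1}-V(t)^{-1}X\{X'V(t)^{-1}X\}^{-1}X'V(t)^{-1}$, \
$P=P(A)$;
\item[] $L_{\mathrm{RE}}(t)=|X'V(t)^{-1}X|^{-1/2}|V(t)|^{-1/2}
\exp\{-y'P(t)y/2\}$, the residual likelihood;
\item[] $h_j(t)$, the adjustment factor of area $j$, which is nonrandom,
continuous on $[0,\infty)$, positive on $(0,\infty)$, and may depend on $m$;
\item[] $\tilde l_j=\log h_j$, \ $l_j=\log(h_jL_{\mathrm{RE}})$;
\item[] $\hat A_j$, a maximizer of $h_jL_{\mathrm{RE}}$ (condition H below
allows other choices);
\item[] $\hat V=\diag(\hat A_1+D_1,\ldots,\hat A_m+D_m)$;
\item[] $\hat\beta=(X'\hat V^{-1}X)^{-1}X'\hat V^{-1}y$ and
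$\tilde\beta=(X'V^{-1}X)^{-1}X'V^{-1}y$ in the generalized least squares
(GLS) case;
\item[] $\hat\beta=\tilde\beta=(X'X)^{-1}X'y$ in the ordinary least squares
(OLS) case;
\item[] $\tau_j(t)=x_j'\{X'V(t)^{-1}X\}^{-1}x_j$ for GLS and
$\tau_j(t)=x_j'(X'X)^{-1}X'V(t)X(X'X)^{-1}x_j$ for OLS, so that
$\tau_j(A)=x_j'\Var(\tilde\beta)x_j$ and $\tau_j(t)\le(t+\max_kD_k)q_j$;
\item[] $B_i=D_i/(A+D_i)$, \ $\hat B_i=D_i/(\hat A_i+D_i)$, \
$\sigma_i^2(t)=tD_i/(t+D_i)$;
\item[] $\hat\theta_i^{\mathrm B}=(1-B_i)y_i+B_ix_i'\beta$, \
$\hat\theta_i^{\mathrm{EB}}=(1-\hat B_i)y_i+\hat B_ix_i'\hat\beta$;
\item[] $\Phi$ and $\phi$, the standard normal distribution function and
density, and $z=\Phi^{-1}(1-\alpha/2)$;
\item[] $I_i^{\mathrm{Cox}}\colon\hat\theta_i^{\mathrm{EB}}\pm
z\sigma_i(\hat A_i)$, the Cox-type interval.
\end{itemize}
Using $\hat A_i$ in every entry of $\hat V$ is the special case in which
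$h_j=h_i$ and $\hat A_j=\hat A_i$ for all $j$.

Throughout, $m$ exceeds a nonrandom threshold. Constants $C$, including those
implicit in $O(\cdot)$, do not depend on $m$, $y$, $t$ or the area. We write
$Y=O_*(m^{-a})$ if $\|Y\|_g=(E|Y|^g)^{1/g}=O(m^{-a})$ for every fixed $g\ge1$.
Here $|\cdot|$ is the Euclidean norm for vectors and the operator norm for
matrices. By H\"older's inequality, these orders multiply.

\medskip
\noindent\emph{Regularity conditions.} Yoshimori and Lahiri (2014a) assume the
following.
\begin{description}
\item[R1:] Each $\tilde l_j$ has five continuous derivatives, and they are
bounded.
\item[R2:] $X$ has rank $p$.
\item[R3:] The entries of $X$ are uniformly bounded, and
$\max_jq_j=O(m^{-1})$.
\item[R4:] $0<\inf_jD_j\le\sup_jD_j<\infty$ and $0<A<\infty$.
\item[R5:] $\hat A_j<C_+m^\lambda$ for a constant $C_+$ and a small
$\lambda>0$. (Any $\lambda<1$ will do here.)
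\end{description}
Note that $p=\sum_jq_j=O(1)$. We use R1 and R5 only through a weaker condition.
\begin{description}
\item[H:] There are a constant $\lambda\in[0,1)$ and a nonrandom interval
$J=J_m$, with $[A/2,2A]\subset J\subset[0,\infty)$, such that for every $j$:
\begin{itemize}
\item[(a)] the estimator $\hat A_j$ lies in $J$ and is either a local
maximizer of $h_jL_{\mathrm{RE}}$ relative to $J$ or a positive root of
$l_j^{(1)}$;
\item[(b)] $\tilde l_j$ is twice differentiable on $(0,\infty)$, and
$|\tilde l_j^{(1)}|+|\tilde l_j^{(2)}|\le C$ on $[A/2,2A]$;
\item[(c)] for $t\in J$, we have $\tilde l_j^{(1)}(t)\ge-C$ if $0<t<A/2$, and
$\tilde l_j^{(1)}(t)\le Cm^\lambda/t$ if $t>2A$.
\end{itemize}
\end{description}
Conditions R1 and R5 imply H with $J=[0,C_+m^\lambda]$, because
$m^\lambda/t\ge1/C_+$ on this interval.

\section{The coverage expansion and a second-order efficient
interval}\label{sec3}

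Under R1--R5, the following is Theorem~1 of Yoshimori and Lahiri (2014a).

\begin{theorem}\label{th1}
Assume \textup{R1--R5} or, more generally, \textup{R2--R4} and \textup{H}.
In both the GLS and the OLS case, and uniformly in $i$,
\begin{equation}\label{main}
\Pr\{\theta_i\in I_i^{\mathrm{Cox}}\}
=1-\alpha+z\phi(z)\frac{a_i+b_i}{m}+O(m^{-3/2}),
\end{equation}
where
\begin{align*}
a_i&=-\frac{m}{\tr(V^{-2})}\biggl[\frac{4D_i}{A(A+D_i)^2}
+\frac{(1+z^2)D_i^2}{2A^2(A+D_i)^2}\biggr]
-\frac{mD_i}{A(A+D_i)}\,x_i'\Var(\tilde\beta)x_i,\\
b_i&=\frac{2m}{\tr(V^{-2})}\,\frac{D_i}{A(A+D_i)}\,\tilde l_i^{(1)}(A).
\end{align*}
\end{theorem}

The sum $a_j+b_j$ vanishes for every value of $A$ exactly when
\begin{equation}\label{YL}
\tilde l_j^{(1)}(t)=\frac{2}{t+D_j}+\frac{(1+z^2)D_j}{4t(t+D_j)}
+\frac12\tr\{V(t)^{-2}\}\,\tau_j(t),\qquad t>0.
\end{equation}
Up to a constant multiple, this defines the GLS and OLS adjustment factors of
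Yoshimori and Lahiri. Their intervals are second-order efficient in the
following sense, and R5 is not needed for this.

\begin{cor}
Assume \textup{R2--R4}, and let the $h_j$ satisfy \textup{(\ref{YL})}. For
large $m$ and every $y$, each $h_jL_{\mathrm{RE}}$ attains its maximum over
$[0,\infty)$, and every maximizer is positive. With these estimators,
$I_i^{\mathrm{Cox}}$ has coverage $1-\alpha+O(m^{-3/2})$ and is always shorter
than the direct interval.
\end{cor}

\begin{remark}
We have read the bounds in R1 as holding for all $t$. They may also be read as
holding on compact subsets of $(0,\infty)$, as they do for (\ref{YL}). Then
H(b) and H(c) hold for any fixed compact interval $J\subset(0,\infty)$ that
contains $[A/2,2A]$. Hence (\ref{main}) holds whenever, outside an event of
probability $O(m^{-3/2})$, all the $\hat A_j$ are roots lying in $J$. Indeed,
replacing them on that event by maximizers over $J$ changes the coverage by
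$O(m^{-3/2})$. This covers the consistent roots of Das, Jiang and Rao (2004),
which are the estimators treated in the original proof.
\end{remark}

\begin{remark}
For a global maximizer, some global restriction such as H(c) is necessary.
Take $\tilde l_j(t)=m^2e^{-mt}$, whose derivatives are bounded uniformly in
$m$ on compact subsets of $(0,\infty)$. For $t\ge\varepsilon>0$ we have
$l_j(t)-l_j(0)\le m^2(e^{-m\varepsilon}-1)+y'P(0)y/2$, and the last term has
mean $O(m)$. Thus $\hat A_j\to0$ in probability, and the coverage tends to
zero.
\end{remark}

\section{Concluding remarks}\label{sec4}

The proof also yields the moments of the estimator. Lemma~\ref{le1} below
gives $E(\hat A_i-A)=v\,\tilde l_i^{(1)}(A)+O(m^{-3/2})$ and
$E(\hat A_i-A)^2=v+O(m^{-3/2})$. This is Theorem~4 of Yoshimori and Lahiri
(2014a), with the $\tr(V^{-1})$ printed there read as $\tr(V^{-2})$, as in
their corollary. The argument does depend on the form of the model: since
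$V(t)=tI+V(0)$, a single basis diagonalizes the covariance of the error
contrasts for all $t$. With several variance components such a basis need not
exist.

\appendix
\section{Proofs of Theorem~\ref{th1} and its corollary}

Put $Z=y-X\beta\sim N(0,V)$ and $\delta_j=\hat A_j-A$. The next lemma is
proved in Appendix~\ref{appB}.

\begin{lem}\label{le1}
Assume \textup{R2--R4} and \textup{H}. There are an invertible linear
transform $\zeta\sim N(0,I_m)$ of $Z$ and constants $|\gamma_k|\le C/m$ such
that $U=\sum_k\gamma_k(\zeta_k^2-1)$ satisfies
\begin{itemize}
\item[\textup{(i)}] $U=O_*(m^{-1/2})$ and $EU^2=v+O(m^{-2})$;
\item[\textup{(ii)}] $\max_j|\delta_j-U|=O_*(m^{-1})$.
\end{itemize}
Moreover,
\begin{itemize}
\item[\textup{(iii)}] $E\delta_i=v\,\tilde l_i^{(1)}(A)+O(m^{-3/2})$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th1}]
Write $\delta=\delta_i$, $\sigma=\sigma_i(A)$ and
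\[
\kappa=\frac{D_i}{A(A+D_i)}=\frac{B_i^2}{\sigma^2},\qquad
u=\frac{\hat\theta_i^{\mathrm{EB}}-\hat\theta_i^{\mathrm B}}{\sigma},\qquad
s=\frac{\sigma_i^2(\hat A_i)}{\sigma^2}-1
=\frac{\kappa\delta}{1+\delta/(A+D_i)}.
\]

\emph{Step 1: Conditioning.} Given $y$, the law of $\theta_i$ is
$N(\hat\theta_i^{\mathrm B},\sigma^2)$. The coverage is therefore $EF$, where
\[
F=\Phi\bigl(u+z\sqrt{1+s}\bigr)-\Phi\bigl(u-z\sqrt{1+s}\bigr).
\]
This function is even in $u$. Its second-order Taylor polynomial at $s=u=0$ is
$1-\alpha+z\phi(z)\{s-(1+z^2)s^2/4-u^2\}$. Expanding $s$ in $\delta$, we get
\begin{equation}\label{taylor}
F=1-\alpha+z\phi(z)\biggl[\kappa\delta
-\Bigl\{\frac{\kappa}{A+D_i}+\frac{(1+z^2)\kappa^2}{4}\Bigr\}\delta^2
-u^2\biggr]+O(|\delta|^3+|u|^3).
\end{equation}
The remainder bound holds for all $\delta\ge-A$ and all $u$. Near the origin
this is Taylor's theorem, and away from it we use only that $0\le F\le1$ and
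that the bracket is quadratic. Lemma~\ref{le1} gives $E\delta$, as well as
$E\delta^2=v+O(m^{-3/2})$ and $E|\delta|^3=O(m^{-3/2})$. It remains to treat
$u$.

\emph{Step 2: The center of the interval.} We first show that
\begin{equation}\label{beta}
x_i'(\hat\beta-\tilde\beta)=O_*(m^{-1}).
\end{equation}
For OLS the left side is zero. For GLS, reparametrize so that $X'X=I_p$. This
leaves the left side unchanged and gives $|x_i|=q_i^{1/2}=O(m^{-1/2})$. Since
$t\mapsto1/(t+D_j)$ has a bounded second derivative on $[0,\infty)$,
Lemma~\ref{le1}(i) and (ii) give $\hat V^{-1}=V^{-1}-UV^{-2}+\Delta$ with
$\Delta=O_*(m^{-1})$. The residual $e=y-X\tilde\beta$ satisfies
$X'V^{-1}e=0$, so
\[
\hat\beta-\tilde\beta=(X'\hat V^{-1}X)^{-1}X'\hat V^{-1}e
=(X'\hat V^{-1}X)^{-1}\bigl(-UX'V^{-2}e+X'\Delta e\bigr).
\]
The inverse has norm at most $\max_j(\hat A_j+D_j)=O_*(1)$. The vector $e$ is
centered normal with covariance at most $V$. Hence $e=O_*(m^{1/2})$, and the
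$p$-vector $X'V^{-2}e$ is $O_*(1)$. So
$\hat\beta-\tilde\beta=O_*(m^{-1/2})$, which proves (\ref{beta}).

Now let $\eta=Z_i/(A+D_i)$ and $\psi=x_i'(\tilde\beta-\beta)$. These are
linear forms in $Z$, with $E\eta^2=1/(A+D_i)$ and
$E\psi^2=\tau_i(A)=O(m^{-1})$. From $B_i-\hat B_i=\hat B_i\delta/(A+D_i)$,
Lemma~\ref{le1} and (\ref{beta}),
\begin{equation}\label{center}
u=\frac{\hat B_i}{\sigma}\bigl\{\delta\eta+x_i'(\hat\beta-\beta)\bigr\}
=\sqrt\kappa\,(U\eta+\psi)+O_*(m^{-1}).
\end{equation}
In particular, $u=O_*(m^{-1/2})$ and $E|u|^3=O(m^{-3/2})$.

\emph{Step 3: Taking expectations.} Write $\eta=\sum_k\eta_k\zeta_k$ and
$\psi=\sum_k\psi_k\zeta_k$. The normal moments $1,3,15$ give
$E(U\zeta_k^2)=2\gamma_k$ and $E(U^2\zeta_k^2)=EU^2+8\gamma_k^2$. Because $U$
is even in each $\zeta_k$, the off-diagonal terms of $(U\eta+\psi)^2$ have
mean zero, and
\begin{align*}
E(U\eta+\psi)^2&=\sum_kE\bigl\{(U\eta_k+\psi_k)^2\zeta_k^2\bigr\}\\
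&=EU^2\,E\eta^2+E\psi^2+\sum_k(8\gamma_k^2\eta_k^2+4\gamma_k\eta_k\psi_k).
\end{align*}
The last sum is $O(m^{-3/2})$, by $|\gamma_k|\le C/m$ and the Cauchy--Schwarz
inequality. By (\ref{center}),
$Eu^2=\kappa\{v/(A+D_i)+\tau_i(A)\}+O(m^{-3/2})$. The expectation of
(\ref{taylor}) is therefore
\[
1-\alpha+z\phi(z)\,\kappa\biggl[v\,\tilde l_i^{(1)}(A)
-v\Bigl\{\frac{2}{A+D_i}+\frac{(1+z^2)\kappa}{4}\Bigr\}-\tau_i(A)\biggr]
+O(m^{-3/2}).
\]
Inserting the values of $\kappa$ and $v$ gives (\ref{main}).
\end{proof}

\begin{proof}[Proof of the Corollary to Theorem~\ref{th1}]
We have $\tau_j(t)\le C(1+t)/m$ and $\tr\{V(t)^{-\nu}\}\le Cm(1+t)^{-\nu}$ for
$\nu=2,3$. Differentiating either formula for $\tau_j$ and using $V(t)\ge tI$
gives $0\le\tau_j^{(1)}(t)\le\tau_j(t)/t$. So (\ref{YL}) implies that
$0<\tilde l_j^{(1)}(t)\le C/t$ for all $t>0$ and that
$|\tilde l_j^{(2)}|\le C$ on $[A/2,2A]$. Thus H(b) and H(c) hold with
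$J=[0,\infty)$ and $\lambda=0$.

By (\ref{sign}) below, which does not use H(a), the continuous function
$h_jL_{\mathrm{RE}}$ is eventually decreasing, so it attains its maximum. The
second term of (\ref{YL}) forces $h_j(0)=0$, so every maximizer is positive.
Theorem~\ref{th1} now applies with $a_i+b_i=0$. The statement on length
follows from $\sigma_i^2(t)<D_i$.
\end{proof}

\section{Proof of Lemma~\ref{le1}}\label{appB}

\emph{Step 1: The score as a weighted average.} Let $n=m-p$. Choose an
$m\times n$ matrix $K$ with $K'X=0$ and $K'K=I_n$, rotated so that
$K'V(0)K=\diag(d_1,\ldots,d_n)$. Every $d_k$ lies between $\min_jD_j$ and
$\max_jD_j$. We use the two standard REML identities
\[
P(t)=K\{K'V(t)K\}^{-1}K',\qquad
2\frac{d}{dt}\log L_{\mathrm{RE}}(t)=y'P(t)^2y-\tr P(t);
\]
see Searle, Casella and McCulloch (1992, Section~6.6). The first holds because
both sides annihilate $X$ and map $V(t)K$ to $K$. The second follows by
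differentiation, using $P^{(1)}(t)=-P(t)^2$.

The variables $\zeta_k=(K'y)_k/\sqrt{A+d_k}$, $k\le n$, are independent
standard normal linear forms in $Z$. Complete them by the Gram--Schmidt
process to $\zeta\sim N(0,I_m)$. Define
\begin{gather*}
T(t)=\sum_{k=1}^n(t+d_k)^{-2},\qquad
\omega_k(t)=\frac{(t+d_k)^{-2}}{T(t)},\qquad
c_j(t)=\frac{2\tilde l_j^{(1)}(t)}{T(t)},\\
S(t)=\sum_{k=1}^n\omega_k(t)(A+d_k)(\zeta_k^2-1).
\end{gather*}
Since $y'P(t)^2y-\tr P(t)=\sum_{k\le n}\{(A+d_k)\zeta_k^2-t-d_k\}/(t+d_k)^2$,
we have the exact identity
\begin{equation}\label{score}
\frac{2\,l_j^{(1)}(t)}{T(t)}=S(t)+c_j(t)-(t-A),\qquad t>0.
\end{equation}
Take $U=S(A)$. Thus $\gamma_k=\omega_k(A)(A+d_k)=O(m^{-1})$ for $k\le n$, and
$\gamma_k=0$ for $k>n$.

The weights sum to one, so
\[
E\{US(t)\}=2\sum_{k=1}^n\omega_k(A)(A+d_k)^2\,\omega_k(t)=\frac{2}{T(A)}
\qquad\text{for every }t\ge0.
\]
(This is the Gauss--Markov property of inverse-variance weights.) Evaluating
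and differentiating at $t=A$ gives
\begin{equation}\label{cov}
EU^2=2/T(A),\qquad E\{US^{(1)}(A)\}=0.
\end{equation}
Also $T(A)=\tr(P^2)$, $0\le P\le V^{-1}\le I/A$, and $V^{-1}-P$ has rank $p$.
Therefore
\[
0\le\tr(V^{-2})-T(A)=\tr\{(V^{-1}-P)(V^{-1}+P)\}\le2p/A^2,
\]
and so $2/T(A)=v+O(m^{-2})$.

\medskip
\emph{Step 2: A uniform bound.} In the sum
\[
\frac{1}{\omega_k(t)}=\sum_{r=1}^n\Bigl(1+\frac{d_k-d_r}{t+d_r}\Bigr)^2,
\]
every term lies between two positive constants for $t\ge0$, and its first
three derivatives are $O((1+t)^{-2})$. Hence
$|\omega_k^{(\nu)}(t)|\le Cm^{-1}(1+t)^{-2}$ for $\nu=1,2,3$. For independent
centered variables $Y_k$ and $g\ge2$, the inequality of Marcinkiewicz and
Zygmund (1937) gives $\|\sum_kY_k\|_g\le C_g(\sum_k\|Y_k\|_g^2)^{1/2}$. It
follows that $U=O_*(m^{-1/2})$, which completes (i), and that
\[
\|S^{(\nu)}(t)\|_g\le C_g\,m^{-1/2}(1+t)^{-2},\qquad\nu=1,2,3.
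\]
The right side is integrable in $t$, so Minkowski's inequality gives
\[
M:=\sum_{\nu=0}^2\biggl\{|S^{(\nu)}(A)|
+\int_0^\infty|S^{(\nu+1)}(t)|\,dt\biggr\}=O_*(m^{-1/2}).
\]
By construction, $|S^{(\nu)}(t)|\le M$ for all $t\ge0$ and $\nu=0,1,2$.

\medskip
\emph{Step 3: Locating the estimators.} We have $1/T(t)\le C(1+t)^2/m$ and
$|T^{(1)}|\le CT$. By H(b), $|c_j|+|c_j^{(1)}|\le C/m$ on $[A/2,2A]$. By H(c),
for $t\in J$, we have $c_j(t)\ge-C/m$ if $0<t<A/2$, and
$c_j(t)\le Cm^{\lambda-1}t\le(t-A)/2$ if $t>2A$ and $m$ is large. In every
case $\sgn(t-A)\,c_j(t)\le C_0/m+|t-A|/2$ for a constant $C_0$. Put
$\rho=2M+2C_0/m$. Then (\ref{score}) gives
\begin{equation}\label{sign}
\sgn(t-A)\,\frac{2\,l_j^{(1)}(t)}{T(t)}\le\frac{\rho-|t-A|}{2},
\qquad t\in J,\ t>0.
\end{equation}
At points of $J$ farther than $\rho$ from $A$, the score therefore has no
root, and $h_jL_{\mathrm{RE}}$ strictly increases as $t$ moves toward $A$. By
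continuity, this increase also holds starting from $t=0$. So H(a) implies, for
every $y$,
\begin{equation}\label{loc}
\max_j|\delta_j|\le\rho=O_*(m^{-1/2}).
\end{equation}

\medskip
\emph{Step 4: One substitution.} On the event $\{\rho<A/2\}$, every $\hat A_j$
is interior to $[A/2,2A]$ and hence is a root of (\ref{score}). That is,
$\delta_j=S(\hat A_j)+c_j(\hat A_j)$. Taylor's theorem gives
\[
|\delta_j-U|\le M\rho+C/m,\qquad
|\delta_j-U-S^{(1)}(A)\delta_j-c_j(A)|\le M\rho^2+C\rho/m.
\]
Use the first bound to replace $S^{(1)}(A)\delta_j$ by $S^{(1)}(A)U$ in the
second. On this event we obtain
\begin{equation}\label{expand}
\max_j|\delta_j-U|=O_*(m^{-1}),\qquad
\delta_i-U-US^{(1)}(A)-c_i(A)=O_*(m^{-3/2}).
\end{equation}
Both left sides are $O_*(1)$ on the whole sample space, by (\ref{loc}). The
indicator of $\{\rho\ge A/2\}$ is at most $(2\rho/A)^3=O_*(m^{-3/2})$. Hence
(\ref{expand}) holds without restriction to the event.

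The first relation in (\ref{expand}) is (ii). Taking expectations in the
second, and using $EU=0$ and (\ref{cov}), gives
$E\delta_i=c_i(A)+O(m^{-3/2})$. Since
$c_i(A)=v\,\tilde l_i^{(1)}(A)+O(m^{-2})$, this is (iii). \qed

\end{document}
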